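# Secondary squares and hypereuclidean manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We use the secondary cup product as an obstruction to proper Lipschitz maps of non-zero degree to Euclidean space. This yields manifolds which are integrally hyperspherical and become integrally hypereuclidean after crossing with a line, but which are not even rationally hypereuclidean.

Such examples exist both among universal covers of closed manifolds and among uniformly contractible manifolds of bounded geometry. This answers a question of Dranishnikov in each of these two settings. For CAT(0) fundamental groups, the secondary square accounts for the entire difference between the two notions of largeness.

## 1 Introduction

Two of the notions of largeness that grew out of the study of positive scalar curvature [GL83, Gro86] are phrased in terms of Lipschitz maps. Let $X$ be a complete, connected, oriented, non-compact Riemannian $n$-manifold. It is *hyperspherical* if for every $\varepsilon>0$ there is an $\varepsilon$-Lipschitz map $X\to S^n$ of non-zero degree which is constant outside a compact set. It is *hypereuclidean* if there is a proper Lipschitz map $X\to\mathbb R^n$ of non-zero degree. We add the word *integrally* if the degree can be taken to be one.

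Hypereuclidean manifolds are hyperspherical. Dranishnikov recorded as an open question whether every integrally hyperspherical manifold is hypereuclidean [Dra01, Introduction], having remarked in [Dra99] that the two notions seem to coincide. Some hypothesis must be understood, since a string of growing spheres joined by thin necks is a counterexample. The question has substance for the two classes to which these notions are applied: universal covers of closed manifolds, and uniformly contractible manifolds of bounded geometry. Here *uniformly contractible* means that for every $r$ there is $R$ such that each $r$-ball is null-homotopic in the concentric $R$-ball. *Bounded geometry* means bounded curvature and positive injectivity radius.

A related issue is stabilization. The largeness theorems of [Dra99, Dra03, Dra06] are statements about $X\times\mathbb R^k$, and one would like to remove the Euclidean factor. To our knowledge, the known examples settle neither issue. The manifold of Dranishnikov, Ferry and Weinberger [DFW03] is not integrally hyperspherical. Brunnbauer and Hanke [BH10] separated enlargeability from hypersphericity of the universal cover. The recent counterexample to the coarse Novikov conjecture [OAI26] concerns the index map of a union of finite graphs.

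Our tool is Wulff's secondary cup product $\Cup$ [Wul20], which goes back in a special case to Roe [Roe93]. On a contractible space the primary product of compactly supported classes vanishes, because either factor of the diagonal can be contracted. Comparing these two reasons for vanishing produces a product of degree $-1$. A class pulled back from $\mathbb R^n$ has secondary square zero. On the other hand, crossing with a line suspends the boundary at infinity and destroys this obstruction. The secondary square is therefore able to tell the above notions apart, and for CAT(0) groups it does so completely.

**Theorem 1** (cf. Theorem 3.1). *Let $M$ be a closed oriented manifold of dimension $n\ge2$ whose fundamental group is infinite and acts geometrically on a CAT(0) space $Z$. Let $z\colon H^n_c(Z;\mathbb Q)\to\mathbb Q$ be evaluation on $\widetilde M$. Then $\widetilde M$ is hyperspherical if and only if $z\neq0$. It is hypereuclidean if and only if there is a class $x$ with $z(x)\ne0$ and $x\Cup x=0$.*

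The condition on the square is vacuous for even $n$. For odd $n$ it is not.

**Theorem 2** (cf. Section 4). *For every odd $n\ge5$ there is a closed smooth $n$-manifold $M$ such that $\widetilde M$ is integrally hyperspherical and $\widetilde M\times\mathbb R$ is integrally hypereuclidean, but $\widetilde M$ is not hypereuclidean. Its fundamental group has finite index in a right-angled Coxeter group.*

These examples work because Lipschitz maps extend from $\widetilde M$ to the higher-dimensional space $Z$. For a uniformly contractible manifold this gains nothing, since its coarse cohomology vanishes above degree $n$. We show that maps can nevertheless be forced to extend to a space with a non-zero secondary square, by averaging them over expanders placed inside the manifold.

**Theorem 3** (cf. Theorem 7.1). *For every $n\ge4$ there is a complete, uniformly contractible Riemannian manifold $X\cong\mathbb R^n$ of bounded geometry which is integrally hyperspherical but not hypereuclidean. For odd $n\ge5$ it can be chosen such that $X\times\mathbb R$ is integrally hypereuclidean.*

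For the examples in odd dimensions, the fundamental cohomology class is transgressed from the Higson corona, as Weinberger's conjecture predicts. So that conjecture and the hypereuclidean form of Gromov's conjecture (see [Dra00, §8] for both) are inequivalent for individual manifolds.

Several further ideas are borrowed. A homotopical obstruction of a similar kind underlies Guth's surfaces of large Uryson width and small hypersphericity [Gut05]. The use of concentration on expanders to restrict Lipschitz maps goes back to Gromov [Gro03]; see also [Dra01]. Replacing a graph by one of large girth that has the same maps to a fixed target is modelled on the sparse incomparability lemma [NR89]. Metrics on spheres were built from maps with connected fibres in [FO95, DFW03].

We do not settle the question for universal covers of closed *aspherical* manifolds. The manifolds of Theorem 2 are not aspherical, and those of Theorem 3 come with no cocompact group action.

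The paper is organized as follows. Section 2 sets up the obstruction, and Sections 3 and 4 prove Theorems 1 and 2. Sections 5 and 6 develop a method of building uniformly contractible manifolds around prescribed graphs. It is applied in Section 7 to prove Theorem 3.

## 2 Secondary squares and maps to Euclidean space

Throughout, $n=m+1\ge2$ and $S=S^m$. Cohomology is Alexander–Spanier cohomology with rational coefficients.

**Definition 2.1** ([Wul20, Definition 8.6]). Let $Z$ be a locally compact Hausdorff space with a contraction $H_t$, $t\in[0,1]$, from the identity to a point $o$ which it keeps fixed. The map
$$\Gamma\colon(Z,o)\times([-1,1],\{\pm1\})\to(Z,o)\times(Z,o),\qquad (y,t)\mapsto\big(H_{\max(-t,0)}(y),\,H_{\max(t,0)}(y)\big)$$
is proper. For $x\in H^p_c(Z)$ and $x'\in H_c^q(Z)$ with $p,q\geq2$, the *secondary product* is
$$x\Cup x'=(-1)^p\sigma^*\Gamma^*(x\times x')\in H_c^{p+q-1}(Z),$$
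where $\sigma^*$ is the suspension isomorphism.

**Theorem 2.2** ([Wul20, Theorem 8.10]). *Let $\overline Z$ be a compact Hausdorff space containing $Z$ as an open subset, and put $\partial Z=\overline Z\setminus Z$. Then the connecting homomorphism $\delta\colon H^*(\partial Z)\to H^{*+1}_c(Z)$ satisfies $\delta(a\cup b)=\delta a\Cup\delta b$ for classes of positive degree.*

**Corollary 2.3.** *If $f\colon Z\to\mathbb R^n$ is proper and continuous, then every $x\in f^*H^n_c(\mathbb R^n)$ satisfies $x\Cup x=0$.*

*Proof.* Let $Z^+$ be the one-point compactification, and compactify $\mathbb R^n$ to a closed ball with boundary $S$. Let $\overline Z$ be the union of the graph of $f$ and $\{\infty\}\times S$ in the product of these two spaces. Then $\partial Z=S$ and $x=\delta a$ for some $a\in H^m(S)$. Since $a\cup a=0$, Theorem 2.2 applies. ∎

Next we recall how Lipschitz maps are produced. By a *polyhedron* $T$ we mean a finite simplicial complex or a closed smooth manifold, embedded in a unit sphere as a Lipschitz neighbourhood retract. Its open cone is $\mathcal OT=\{ry\mid r\ge0,\ y\in T\}$, and $\Sigma T$ is its spherical suspension.

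Let $X$ be a complete oriented $n$-manifold of bounded geometry, and let $u$ be a continuous map to $T$ defined outside a compact subset of $X$. It has *vanishing variation* if, for each $r$, the diameter of $u(B(y,r))$ tends to zero as $y\to\infty$. We write $[u]\in H_m(T;\mathbb Z)$ for the image of the boundary of a large compact domain. For example, if $f\colon X\to\mathbb R^n$ is proper and Lipschitz, then $f/|f|$ has vanishing variation and $[f/|f|]=\deg f\cdot[S]$. The converse below is essentially due to Roe [Roe93].

**Lemma 2.4.** *Let $u$ have vanishing variation.*

1. *If $\psi\colon T\to S$ has degree $e$ on $[u]$, then there is a proper Lipschitz map $X\to\mathbb R^n$ of degree $e$.*
2. *If $\psi\colon\Sigma T\to S^n$ has degree $e$ on the suspension of $[u]$, then there is a proper Lipschitz map $X\times\mathbb R\to\mathbb R^{n+1}$ of degree $\pm e$. Moreover, for every $\varepsilon>0$ there is an $\varepsilon$-Lipschitz map $X\to S^n$ of degree $\pm e$ which is constant outside a compact set.*

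*Proof.* Average $u$ with a uniformly Lipschitz partition of unity of bounded multiplicity subordinate to unit balls, and retract to $T$. This replaces $u$ near infinity by a homotopic map whose local Lipschitz constant tends to zero. Let $r\colon X\to[0,\infty)$ be a proper Lipschitz function which vanishes on a large compact set and grows slowly enough. Then $F=ru\colon X\to\mathcal OT$ is proper and Lipschitz.

We may assume that $\psi$ is Lipschitz. In the first case, compose $F$ with the cone on $\psi$. In the second case, do the same with $F\times\mathrm{id}$, using $\mathcal OT\times\mathbb R=\mathcal O\Sigma T$. For the last assertion, compose $F$ with
$$\mathcal OT\to\Sigma T,\qquad ry\mapsto(\sin(r/R)\,y,\ \cos(r/R))\quad(r\le\pi R),$$
extended by a constant, and then with $\psi$. The Lipschitz constant is $O(1/R)$. ∎

**Lemma 2.5.** *Let $T$ be a polyhedron, $k\geq 1$, and $\xi\in H^k(T)$ with $\xi^2=0$. Then some map $T\to S^k$ pulls the generator back to a non-zero multiple of $\xi$.*

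*Proof.* The rational $k$-sphere is $K(\mathbb Q,k)$ for odd $k$. For even $k$ it is the homotopy fibre of the squaring map $K(\mathbb Q,k)\to K(\mathbb Q,2k)$. Hence $\xi$ is induced by a map to the rational sphere. The latter is a telescope of copies of $S^k$, and $T$ maps into a finite stage. ∎

Both of our constructions use the following model for the boundary at infinity.

**Lemma 2.6.** *For even $m$ there is a closed simply connected manifold $P\supset S$ of dimension $N>2m$ with these properties:*

1. *$H^m(P)$ is spanned by a class $\xi$ with $\xi|_S\ne0$ and $\xi^2\neq0$.*
2. *Some map $\Sigma P\to S^n$ has degree one on $\Sigma S$.*

*The pair $(P,S)$ can be taken to be smooth. It can also be taken to be a PL manifold with a flag triangulation in which $S$ is an iterated barycentric subdivision of the boundary of a simplex.*

*Proof.* Attach a $2m$-cell to $S$ along the Whitehead square of the identity. This map has Hopf invariant $\pm2$ and its suspension is null-homotopic, so the resulting complex $J$ has both properties.

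Let $P$ be the double of a regular neighbourhood of $J$ in $S^N$, for large $N$. Then $P$ retracts to $J$ by an $(N-2m)$-connected map, so it inherits both properties. For the smooth version, use a smooth neighbourhood and smooth the embedding of $S$. For the PL version, triangulate $J$ with $S=\partial\Delta^n$ and regard it as a subcomplex of $\partial\Delta^{N+1}$. Then use the second derived neighbourhood and subdivide the double barycentrically. ∎

## 3 The criterion for CAT(0) groups

Let $M$ and $Z$ be as in Theorem 1. Since $Z$ is contractible, there is an equivariant map $\kappa\colon\widetilde M\to Z$. It is proper and a quasi-isometry. We put $z(x)=\langle\kappa^*x,[\widetilde M]\rangle$, and use the geodesic contraction of $Z$ to define $\Cup$.

The visual compactification $\overline Z$ is compact, metrizable and contractible, and balls of fixed radius shrink as they approach $\partial Z$ (see [BH99, Chapter II.8]). In particular, $\delta\colon H^j(\partial Z)\to H_c^{j+1}(Z)$ is an isomorphism for $j\ge1$.

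**Theorem 3.1.**

1. *$\widetilde M$ is hyperspherical $\iff$ $\widetilde M\times\mathbb R$ is hypereuclidean $\iff z\ne0$.*
2. *$\widetilde M$ is hypereuclidean $\iff$ there is $x\in H_c^n(Z)$ with $z(x)\ne0$ and $x\Cup x=0$.*

*Proof.* Choose a net $(y_i)$ in $\widetilde M$ and a partition of unity $(\rho_i)$ on $Z$ subordinate to balls of a fixed radius around the points $\kappa(y_i)$. For a Lipschitz map $f$ from $\widetilde M$ to a Euclidean space, put $f'=\sum\rho_if(y_i)$. Then $|f'\kappa-f|\le C\operatorname{Lip}(f)$, with $C$ independent of $f$.

If $f\colon\widetilde M\to\mathbb R^n$ is proper, then $f'$ is proper and $f'\kappa$ is properly homotopic to $f$. The pull-back $x$ of the generator under $f'$ has $z(x)=\deg f$, and $x\Cup x=0$ by Corollary 2.3. The same construction on $Z\times\mathbb R$ shows that $z\ne0$ if $\widetilde M\times\mathbb R$ is hypereuclidean. If $f$ is an $\varepsilon$-Lipschitz map to $S^n$ which is constant outside a compact set, and $C\varepsilon<1$, then $f'/|f'|$ provides a class $x$ with $z(x)=\deg f$. This proves that all the conditions are necessary.

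Conversely, let $z(x)\ne0$ and write $x=\delta a$. By continuity of cohomology, $a=\varphi^*\xi$ for some map $\varphi$ from $\partial Z$ to a polyhedron $T$. Extend $\varphi$ to a neighbourhood of $\partial Z$ in $\overline Z$. Then $u=\varphi\kappa$ has vanishing variation and $\langle\xi,[u]\rangle=\pm z(x)\neq0$. The suspension of $\xi$ has square zero, so Lemmas 2.5 and 2.4(2) finish the proof of the first part.

If in addition $x\Cup x=0$, then $a^2=0$ by Theorem 2.2 and the injectivity of $\delta$. By continuity again, $T$ can be chosen such that $\xi^2=0$. Now apply Lemmas 2.5 and 2.4(1). ∎

## 4 Universal covers of closed manifolds

Let $m\ge4$ be even, and let $P\supset S$ be the flag triangulation from Lemma 2.6, with vertex set $V$. Let $Q\subset[-1,1]^V$ be the union of all faces whose set of free coordinates is a simplex of $P$ or empty.

All vertex links of $Q$ are isomorphic to $P$. Hence its universal cover $Z$ is a CAT(0) cube complex, and $\pi_1Q$ has finite index in the right-angled Coxeter group of $P$ [Dav08, Chapter 1].

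For a vertex $v$ of $Z$, let $O_v$ be the open ball of radius $1/4$ around it. This is an open cone over $P$, so $H_c^{j+1}(O_v)\cong H^j(P)$ for $j\geq1$. We denote the image of $\alpha\in H^j(P)$ in $H^{j+1}_c(Z)$ by $[\alpha]_v$. The additive part of the following lemma is a special case of [Dav98].

**Lemma 4.1.** *For $1\le j<N$, the map $\bigoplus_vH^j(P)\to H_c^{j+1}(Z)$ is an isomorphism. For finitely supported families of classes of positive degree,*
$$\Big(\sum_v[\alpha_v]_v\Big)\Cup\Big(\sum_v[\beta_v]_v\Big)=\sum_v[\alpha_v\cup\beta_v]_v.$$

*Proof.* Let $Z^\circ$ and $O_v^\circ$ be obtained by deleting the vertices. This does not affect $H_c^{j+1}$. The space $Z^\circ$ is an $(N+1)$-manifold, and it is simply connected by van Kampen's theorem. Poincaré duality identifies our map with
$$\bigoplus_vH_{N-j}(O_v^\circ)\to H_{N-j}(Z^\circ).$$
This is an isomorphism by the Mayer–Vietoris sequence, because $Z$ and the $O_v$ are contractible.

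For a finite set $F$ of vertices, put $A=\overline Z\setminus\bigcup_{v\in F}O_v$. As $\overline Z$ is contractible, the connecting map $H^j(A)\to\bigoplus_{v\in F}H^{j+1}_c(O_v)$ is an isomorphism for $j\ge1$. By naturality it is given by restriction to the boundaries $\partial O_v\cong P$. If $a\in H^j(A)$ restricts to $(\alpha_v)$, then naturality also gives $\delta(a|_{\partial Z})=\sum[\alpha_v]_v$. Restriction is multiplicative, so the formula follows from Theorem 2.2. ∎

*Proof of Theorem 2.* Let $M_0\subset Q$ be the complex built in the same way from $S$, with all remaining coordinates equal to $1$. Since $S$ is the boundary of a convex polytope, $M_0$ is the real moment-angle manifold of a simple polytope. In particular it is a closed, orientable, smooth $n$-manifold (see [BP15]).

Take connected sums with copies of $S^1\times S^{n-1}$ to make $M_0\to Q$ surjective on fundamental groups, and kill the kernel by surgeries on circles. We obtain a closed manifold $M\to Q$ with $\pi_1M=\pi_1Q$ which represents the same homology class as $M_0$. Let $\kappa\colon\widetilde M\to Z$ be the lift.

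By Lemma 4.1, every $x\in H^n_c(Z)$ has the form $\sum a_v[\xi]_v$, and
$$x\Cup x=\sum_v a_v^2\,[\xi^2]_v.$$
Since $\xi^2\ne0$ and $2m<N$, this vanishes only for $x=0$. By Theorem 3.1, $\widetilde M$ is not hypereuclidean.

Now choose a vertex $v$ of $Z$ lying over $M_0$. The logarithm from $Z$ to its tangent cone at $v$ is $1$-Lipschitz and preserves the distance to $v$. So the direction map $Z\setminus\{v\}\to P$ has vanishing variation. Let $u$ be its composition with $\kappa$.

The class $[u]$ is the image of $\kappa_*[\widetilde M]$ in $H_n(Z,Z\setminus\{v\};\mathbb Z)\cong H_m(P;\mathbb Z)$. The locally finite class $\kappa_*[\widetilde M]$ is represented by the preimage of $M_0$, whose link at $v$ is $S$. Thus $[u]=\pm[S]$, and Lemmas 2.6(2) and 2.4(2) give the remaining assertions. ∎

## 5 Thickened graphs in spheres

Fix $m\ge3$ and $d\in\mathbb N$. All graphs are finite, have valence at most $d$, and have neither loops nor isolated vertices. Multiple edges and the empty graph are allowed.

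The goal of this section is to modify a metric on $S$ so that it expands strongly away from a given graph while the edges of the graph remain short. Since this will be iterated, the new metric must satisfy the same bounds as the old one.

**Definition 5.1.** A *$K$-chart* for a metric $g$ on $S$ is a smooth embedding $\psi$ of the Euclidean ball of radius $1/K$ such that $\psi^*g$ has eigenvalues in $[1/K,K]$ and first and second derivatives bounded by $K$. The metric is *$K$-regular* if every point is the centre of a $K$-chart.

The curvature and the inverse injectivity radius of a $K$-regular metric are bounded in terms of $K$. So are the first three derivatives of the transition maps, by the transformation law for Christoffel symbols.

Fix $d$ distinct rays from the origin in $\mathbb R^m$. Fix $R\ge10$ such that they are more than $10$ apart outside $B(0,R-1)$, and put $\ell=4R$.

**Definition 5.2.** A *thickening* $\mathcal N$ of a graph $Y$ is a flat manifold assembled from a ball $B_v=B(0,R)$ for every vertex and a cylinder $T_e=(R-1,\ell-R+1)\times B^{m-1}(0,1)$ for every edge. The ends of the cylinders are glued isometrically into the balls along the fixed rays, with different edges using different rays. Thus $Y\subset\mathcal N$, with straight edges of length $\ell$. For an edge $e$ from $v$ to $w$ we put $U_e=B_v\cup T_e\cup B_w$.

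A *drawing of multiplicity $\mu$* of $Y$ in $(S,g)$ is a map $\phi\colon Y\to S$ which sends edges to paths of length at most $2\ell$, such that each unit ball meets the images of at most $\mu$ edges.

**Lemma 5.3.** *For all $K,\mu$ and $\eta\in(0,1)$ there is $C$ with the following property. For every drawing $\phi$ of multiplicity $\mu$ in a $K$-regular metric there are a thickening $\mathcal N$ and a smooth embedding $\Phi\colon\mathcal N\to S$ such that:*

1. *The first three derivatives of $\Phi$, in flat coordinates and $K$-charts, are bounded by $C$, and $|d\Phi(\zeta)|\ge|\zeta|/C$ for all tangent vectors $\zeta$.*
2. *$\Phi$ maps the $2$-neighbourhood of $B_v$ to within $\eta/2$ of $\phi(v)$, and $T_e$ to within $\eta/2$ of $\phi(e)$.*

*Proof.* Call a constant *uniform* if it depends only on $m,d,K,\mu,\eta$.

We first immerse $Y$. Choose successively points within $\eta/8$ of the $\phi(v)$ which are a uniform distance apart. This is possible because only a uniform number of points compete for each ball. In a $K$-chart centred at the point chosen for $v$, draw the initial pieces of the edges along the fixed rays. Give them a uniform length so small that different stars are a uniform distance apart. Join the tips by rounding off broken geodesics which follow the paths $\phi(e)$. This gives immersed curves within $\eta/4$ of $\phi(e)$, with uniformly bounded length and uniformly bounded first three derivatives with respect to arc length.

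Next we make the immersion injective. Cut the curves outside the stars into arcs of roughly equal, uniformly small length. We take this length much smaller than the stars, and so small that any piece of curve seven times as long is almost straight in one chart. Colour the arcs with a uniform number of colours so that arcs at distance less than $1$ have different colours.

In round $i$, translate every arc of colour $i$ in its chart by a vector of length at most $\varepsilon_i$, damping out the translation within one arc length on either side. The *obstacles* for an arc are all points of the graph except those within two arc lengths of it along its own curve. Nearby obstacles do not move in this round, and they form a uniform number of Lipschitz arcs. Hence the vectors which bring our arc within $\rho$ of an obstacle lie in the $O(\rho)$-neighbourhood of a uniform number of Lipschitz images of a square. This set has volume $O(\rho^{m-2})$.

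As $m\ge3$, some admissible vector achieves a separation $\rho_i>0$ depending uniformly on $\varepsilon_i$. We choose $\varepsilon_1$ small enough to preserve the almost straightness and the separation of the stars, and then $\varepsilon_{i+1}\ll\rho_i$. The result is an embedding of $Y$ with uniform separation, and the inner halves of the stars are undisturbed.

Finally we thicken. For a small $\rho>0$, define $\Phi$ on the $3$-neighbourhood of $B_v$ as multiplication by $\rho$ followed by the chart. Extend this to a parametrization of each curve by $[0,\ell]$ with speed bounded above and below. Choose a transverse frame along each curve which is the standard one in the two stars, up to an isometry of $\mathbb R^{m-1}$ that we use as gluing map for $T_e$. Displacing the curve by $\rho$ times this frame defines $\Phi$ on $T_e$; the formulas in different charts are patched by a partition of unity along the curve.

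For a sufficiently small uniform $\rho$ this is an embedding satisfying (2). Indeed, it is the standard model near the vertices, and elsewhere the curves are uniformly separated. It has uniform $C^2$-bounds and a uniform lower bound on its differential. Carry out this construction on a slightly larger thickening and mollify in charts at a uniformly small scale. This gives a $C^1$-close embedding with uniform $C^3$-bounds. ∎

**Lemma 5.4.** *There is $K_0$, depending only on $m$ and $d$, such that for all $\mu$ and $\eta\in(0,1)$ there are $C$ and $\lambda\geq 1/\eta$ with the following property. For every drawing $\phi$ of multiplicity $\mu$ in a $K_0$-regular metric $g$, there are an embedded thickening $Y\subset\mathcal N\subset S$ and a $K_0$-regular metric $g'$ such that:*

1. *$C^{-1}g\le g'\le Cg$, and $g'$ has first and second derivatives bounded by $C$ in the $K_0$-charts of $g$. Outside $\mathcal N$ we have $g'=\lambda^2g$.*
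2. *With respect to $g'$, every edge $e$ has length at most $\ell$. The set $U_e$ has diameter at most $C$ and contains the open $1/4$-neighbourhood of $e$. Every unit ball meets at most $d$ edges.*
3. *The $1$-neighbourhood of $U_e$ with respect to $g'$ lies in the $\eta$-neighbourhood of $\phi(e)$ with respect to $g$. Every vertex $v$ is within $g$-distance $\eta$ of $\phi(v)$.*

*Proof.* Embed $\mathcal N$ by Lemma 5.3, and let $g_{\mathcal N}$ be its flat metric. Write $\mathcal N_r$ for the flat $r$-neighbourhood of $Y$. Choose smooth functions $\beta,\chi\colon\mathcal N\to[0,1]$ from finitely many fixed local models, rotationally symmetric on the cylinders, such that
$$\beta|_Y=1,\quad\operatorname{supp}\beta\subset\mathcal N_{1/4},\qquad\chi|_{\mathcal N_{1/2}}=1,\quad\operatorname{supp}\chi\subset\mathcal N_{3/4}.$$
Extend them by zero and put
$$g_1=\chi g_{\mathcal N}+(1-\chi)g,\qquad g'=(\beta+1/\lambda)^{-2}g_1.$$
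By Lemma 5.3, the metric $g_1$ is regular, comparable to $g$, and $C^2$-bounded in the charts of $g$, all with constants independent of $\lambda$. This gives (1) and the bounds on lengths and diameters in (2).

We check the regularity of $g'$ at a point $y$. Suppose first that $y\in\mathcal N_{3/8}$, and put $r=\beta(y)+1/\lambda$. For a small $c$ depending only on $m,d$, the flat ball of radius $cr$ around $y$ lies in $\mathcal N_{1/2}$, and on it $\beta+1/\lambda$ takes values in $[r/2,2r]$. Rescaling this ball by $1/r$ gives a $K_0$-chart, where $K_0\geq2$ depends only on the local models of $\beta$. At all other points, $g'=\lambda^2g_1$ on a $g_1$-ball of radius $1/8$. After a linear change of coordinates we obtain a $2$-chart there, once $\lambda$ is large.

Now take $\lambda>8$. Crossing $\mathcal N_{1/2}\setminus\mathcal N_{1/4}$ costs $g'$-length at least $\lambda/4>2$, and $g'\ge g_{\mathcal N}/4$ on $\mathcal N_{1/2}$. So a path of $g'$-length $s\le2$ which meets $\operatorname{supp}\beta$ stays in $\mathcal N_{1/2}$ and has flat length at most $2s$. This gives the rest of (2). A path of $g'$-length at most $1$ which avoids $\operatorname{supp}\beta$ has $g$-length $O(1/\lambda)$, which is below $\eta/2$ for large $\lambda$. These two alternatives and Lemma 5.3(2) give (3). ∎

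## 6 Telescopes of spheres

Fix $r_0\le1/4$ below the injectivity radius of all $K_0$-regular metrics, and put $\eta=r_0/4$. We also fix a multiplicity $\mu$, which will be specified in Section 7.

**Definition 6.1.** A *telescope* is a sequence of metrics $g_k$ and thickened graphs $Y_k\subset S$, $k\geq0$. It starts with a large round metric and the empty graph. Each further term is obtained by Lemma 5.4 from a drawing $\phi_k$ of $Y_{k+1}$ in $(S,g_k)$ of multiplicity $\mu$. Every edge must be of one of two types:

* *short*, meaning that it is drawn as a path of length at most $\eta$;
* *inherited*, meaning that it is mapped homeomorphically onto an edge of $Y_k$.

As an exception we allow steps, called *fusions*, in which one edge is mapped onto a path of two edges of $Y_k$.

The associated manifold is $X=B^n\cup S\times[0,\infty)\cong\mathbb R^n$ with the metric $dt^2+g_t$, extended in any way over the ball $B^n$. Here $g_t$ interpolates between $g_k$ and $g_{k+1}$ on $[k,k+1]$ by convex combination with a fixed cut-off function. By Lemma 5.4(1), $X$ is complete and has bounded geometry.

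The *cells of level $k$* are the open $g_k$-balls of radius $r_0$ and the sets $U_e$ for the edges of $Y_k$. They are contractible and have uniformly bounded $g_k$-diameter. Two sets $U_e$ meet exactly when the edges share a vertex, and their union over a subtree is contractible. A *cluster* is a finite set of cells of one level whose union is connected.

**Lemma 6.2.** *Suppose that the step from $k$ to $k+1$ is not a fusion.*

1. *Every cell of level $k+1$ lies in a cell of level $k$. For an inherited edge, $U_e\subset U_{\phi_k(e)}$.*
2. *If two cells of level $k+1$ meet, and one of them is a ball or belongs to a short edge, then their union lies in a single cell of level $k$.*

*At a fusion, (1) remains true if the union of the cells of the two fused edges is admitted as well.*

*Proof.* The $2\eta$-neighbourhood of $\phi_k(e)$ lies in a ball of radius $r_0$ if $e$ is short. It lies in $U_{\phi_k(e)}$ if $e$ is inherited, and in the union of two such cells if $e$ is the fused edge. By Lemma 5.4(3), it therefore suffices in each case to find a suitable edge $e$.

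A ball, or a union of two intersecting balls, has $g_{k+1}$-diameter at most $1$. If it meets some $U_e$, then together with $U_e$ it lies in the $\eta$-neighbourhood of $\phi_k(e)$. Otherwise its $g_k$-diameter is at most $1/\lambda\le\eta$. Finally, if $e'$ is short and adjacent to $e$, then $U_e\cup U_{e'}$ lies in the $2\eta$-neighbourhood of $\phi_k(e)$. ∎

**Proposition 6.3.** *Suppose that the gaps between fusions tend to infinity. Suppose also that for every $\nu$ there is $A(\nu)$ such that among any $A(\nu)$ consecutive graphs $Y_k$, at least one has no cycle of length at most $\nu$. Then $X$ is uniformly contractible.*

*Proof.* Fix $r$. Balls of radius $r$ in a given compact region can be contracted inside a fixed larger compact ball. So consider an $r$-ball centred near $S\times\{k\}$ with $k$ large. By Lemma 5.4(1) and bounded geometry, its projection to $S$ is covered by a cluster of level $k$ with at most $\nu=\nu(r)$ cells.

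Using Lemma 6.2, cover this cluster successively by clusters of levels $k-1,k-2,\dots$. The number of cells at most doubles at a fusion, and it does not increase at other steps. At those other steps we can make it decrease, unless there is only one cell or all cells belong to inherited edges.

Put $A=A(2\nu)$ and $B=(2\nu+1)(A+1)$. For large $k$, at most one of the first $2B+1$ steps is a fusion. Hence we find $B$ consecutive steps without fusion during which there are at most $2\nu$ cells. Either the number of cells reaches one, or it stays constant during $A$ consecutive steps. In the second case, at each of these levels the cells belong to a connected subgraph with at most $2\nu$ edges. At one of these levels that subgraph is a tree.

In both cases the projection of our ball lies in a contractible set of bounded diameter at a level $k'\geq k-2B-1$. Push the ball vertically to $S\times\{k'\}$ and contract it there. The homotopy stays within a distance depending only on $r$. ∎

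## 7 Averaging over expanders

**Theorem 7.1.** *Let $m\geq3$, and let $P$ be a closed simply connected smooth manifold containing $S$ as a submanifold. There is a complete, uniformly contractible, integrally hyperspherical manifold $X\cong\mathbb R^n$ of bounded geometry such that:*

1. *There is a map $u$ of vanishing variation to $P$ with $[u]=[S]$.*
2. *If there is a proper Lipschitz map $X\to\mathbb R^n$ of degree $e$, then there is a map $P\to S$ whose restriction to $S$ has degree $e$.*

*Proof of Theorem 3.* For arbitrary $n\geq4$, take $P=S^n$. Then (2) forces $e=0$.

For odd $n\ge5$, take $P$ from Lemma 2.6. If $e\ne0$, then the cone on the map in (2) is a proper map $\mathcal OP\to\mathbb R^n$ which pulls the generator back to a non-zero multiple of $\delta\xi$. This contradicts Corollary 2.3, because $\delta\xi\Cup\delta\xi=\delta(\xi^2)\neq0$. On the other hand, $X\times\mathbb R$ is integrally hypereuclidean by (1) and Lemmas 2.6(2) and 2.4(2). ∎

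The proof of Theorem 7.1 needs two external results. The first is a theorem of Walsh [Wal75]: a map from a closed connected PL manifold of dimension at least three to a compact connected polyhedron which is surjective on fundamental groups is homotopic to a surjection with connected fibres. Let $h\colon S\to P$ be such a surjection homotopic to the inclusion, and extend it to a continuous map $\hat h\colon P\to P$. Preimages of connected sets under $h$ are connected. Distances between values of $h$ and $\hat h$ always refer to one fixed Riemannian metric on $P$.

For the second, put $N=\dim P$ and $d=8^N+4$, and choose elements $s_1,\dots,s_{2d}\in SL_2(\mathbb Z)$ which freely generate a free group. The subgroup $\langle s_1,s_2\rangle$ is Zariski dense. By Bourgain and Gamburd [BG08], for a fixed sufficiently large prime $p$, the Cayley graphs of $\Omega_a=SL_2(\mathbb Z/p^a)$ with respect to $s_1,s_2$ form a family of expanders. We take $p$ so large that $s_1,s_2$ are non-trivial in $\Omega_1$, and we let $\Omega_0$ be the trivial group. The Poincaré inequality gives a constant $c$, independent of $a$, with the following property.

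$(*)$ If $F\colon\Omega_a\to\mathbb R^n$ satisfies $|F(\omega s_i)-F(\omega)|\le\tau$ for $i=1,2$ and all $\omega$, then the mean of $F$ lies within $c\tau$ of one of its values.

**Definition 7.2.** Let $D$ be a graph of valence at most $d-4$. Orient its edges and label them by $s_3,\dots,s_{2d}$ so that adjacent edges have different labels. The graph $D_a$ has vertices $(v,\omega)$, where $v$ is a vertex of $D$ and $\omega\in\Omega_a$. Its edges are:

* an edge from $(v,\omega)$ to $(w,\omega s)$ for each edge from $v$ to $w$ with label $s$;
* if $a\ge1$, *mixing edges* from $(v,\omega)$ to $(v,\omega s_1)$ and $(v,\omega s_2)$.

Reduction modulo $p^a$ defines a map $D_{a+1}\to D_a$. It is a covering of degree $p^3$ for $a\ge1$, and for $a=0$ it collapses the mixing edges. For $a\geq1$, a cycle in $D_a$ spells a non-empty reduced word which is trivial in $\Omega_a$. Hence the girth of $D_a$ tends to infinity with $a$, uniformly in $D$.

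*Proof of Theorem 7.1.* We build a telescope in rounds $i=1,2,\dots$. Round $i$ has four stages, and we write $\varepsilon=1/i$.

**Stage 1: expansion.** We use the empty graph, so each step multiplies the metric by $\lambda^2$. Extend the initial metric of this stage from $S$ to $P$, and rescale the extension along with it. Continue until a level $j$ is reached with these properties:

* $\hat h$ varies by less than $\varepsilon$ on each unit ball of the rescaled $P$;
* the identity from $(S,g_t)$ to the unit sphere is $\varepsilon$-Lipschitz for $j-i\le t\le j$;
* on unit balls, the rescaled pair $(P,S)$ is almost isometric to a Euclidean space with a linear subspace.

Using distances in the rescaled $P$, choose a maximal $\eta/10$-separated set $V_0\subset S$ and enlarge it to a maximal such set $V\subset P$. Let $D$ be the graph on $V$ which joins points at distance at most $3\eta/10$, and let $E$ be the full subgraph on $V_0$. By the third property, $D$ has valence at most $8^N$ and the edges of $E$ can be drawn as short geodesics in $(S,g_j)$. Label $D$ as in Definition 7.2.

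**Stage 2: covers.** Put $Y_{j+1+a}=E_a$ for $a=0,\dots,i$. The first drawing is the one just described, and the others are the maps $E_{a+1}\to E_a$.

**Stage 3: new edges.** We add the remaining edges of $D_i$, one per step and in subdivided form. All existing edges are inherited identically. A vertex $(v,\omega)$ which is not yet present is drawn at a point of $h^{-1}(\hat h(v))$. Note that the vertices of $E$ were drawn in accordance with this rule as well.

There have been no fusions in this round so far. By Lemma 6.2, every cell lies in a cell of level $j$, so $h$ varies by less than $\varepsilon$ on it. Each vertex $(v,\omega)$ is an endpoint of an edge descending from a short edge at the point where that vertex, or its image in $E$, was first drawn. The cell of that short edge lies in the ball of radius $r_0$ around that point, and it contains the cells of all its descendants. Consequently, the current position of $(v,\omega)$ is mapped by $h$ to within $\varepsilon$ of $\hat h(v)$.

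Both endpoints of a new edge starting at $(v,\omega)$ therefore lie in the connected open set
$$O=h^{-1}\big(B(\hat h(v),2\varepsilon)\big).$$
Join them by a path in $O$. Approximate this path by a sequence of points from a maximal $\eta/10$-separated subset of $(S,g_k)$, and erase loops from the sequence. This draws the new edge as a chain of short edges within distance $\eta$ of $O$, using no point of the net twice. The cells of the edges in this chain are mapped by $h$ into $B(\hat h(v),3\varepsilon)$.

**Stage 4: fusions.** We remove the subdivision vertices one at a time by fusions. Before each fusion we insert $i$ steps in which the graph is inherited identically. The round ends at a level $j'$ with $Y_{j'}=D_i$.

All these drawings have multiplicity bounded in terms of $m,N,p,K_0$ and $\eta$. For edges coming from the previous graph this follows from Lemma 5.4(2), and for new edges it follows from the separation of the nets. The bound does not involve $C$ or $\lambda$, so we may take it as the constant $\mu$ of Section 6.

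**Uniform contractibility.** The gaps between fusions tend to infinity. Given $\nu$, choose $a_0$ such that $D_a$ has girth greater than $\nu$ for all $a\ge a_0$ and all $D$. In a round $i\ge a_0$, cycles of length at most $\nu$ occur only at the first $a_0$ levels of Stage 2. The other rounds comprise finitely many levels. So Proposition 6.3 applies.

**Hypersphericity.** On $S\times[j-i,j]$ consider
$$(y,t)\mapsto(\sin\theta\cdot y,\ \cos\theta)\in S^n,\qquad\theta=\pi(j-t)/i,$$
and extend it by constants. This map has degree $\pm1$ and Lipschitz constant $O(1/i)$.

**Property (1).** Put $u(y,t)=h(y)$, so that $[u]=[S]$. By induction using Lemma 6.2, every cell of a level after Stage 3 lies either in a single cell from the end of Stage 3, or in the union of such cells along one of the new chains. Hence $h$ varies by at most $6/i$ on every cell of level at least $j$. The projection of an $r$-ball of $X$ is covered by a cluster of $\nu(r)$ cells of a nearby level. Thus $u$ has vanishing variation.

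**Property (2).** Let $f\colon X\to\mathbb R^n$ be proper and Lipschitz of degree $e$, and put $w=f/|f|$. Fix $\tau>0$ with $(c+2)\tau<1/2$. Choose a round so late that $w$ is defined on $S\times[j,\infty)$ and varies by at most $\tau$ on its subsets of diameter at most $\ell+2$ in $X$.

For $v\in V_0$ put $w_j(v)=w(v,j)$. For $j<k\le j'$, let $w_k(v)$ be the mean of $w$ over the vertices $(v,\omega)$ of $Y_k$, regarded as points of $S\times\{k\}$. For $k=j'$ this definition makes sense for all $v\in V$. These means have three properties.

* We have $|w_k(v)|\ge1-c\tau$. This follows from $(*)$, because the relevant mixing edges have length at most $\ell$.
* We have $|w_k(v)-w_k(v')|\le\tau$ if $v,v'$ are adjacent in $E$, or if $k=j'$ and they are adjacent in $D$. Indeed, the edges over $vv'$ match the two fibres bijectively.
* We have $|w_{k+1}(v)-w_k(v)|\le\tau$ for $v\in V_0$. Indeed, the map between the fibres preserves the uniform measures, and it moves points by at most $1+\eta$ in $X$ by Lemma 5.4(3).

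Take a partition of unity $(\rho_v)_{v\in V_0}$ on $S$ subordinate to the balls of radius $\eta/8$ in the rescaled $P$, and put $W_k=\sum\rho_vw_k(v)$. Intersecting balls belong to equal or adjacent vertices, so $|W_k|>1/2$ everywhere. The map $W_j$ is within $\tau$ of $w(\cdot,j)$, and consecutive maps $W_k$ are within $\tau$ of each other. Hence $W_{j'}\colon S\to\mathbb R^n\setminus\{0\}$ has degree $e$.

The same formula at level $j'$, with a partition of unity on $P$ indexed by $V$, defines a map $W\colon P\to\mathbb R^n\setminus\{0\}$. Its restriction to $S$ is within $\tau$ of $W_{j'}$. So $W/|W|$ is the required map. ∎

## References

[BG08] J. Bourgain and A. Gamburd. Expansion and random walks in $SL_d(\mathbb Z/p^n\mathbb Z)$: I. *J. Eur. Math. Soc.* 10 (2008), 987–1011.

[BH99] M. R. Bridson and A. Haefliger. *Metric spaces of non-positive curvature*. Springer, 1999.

[BH10] M. Brunnbauer and B. Hanke. Large and small group homology. *J. Topol.* 3 (2010), 463–486.

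[BP15] V. M. Buchstaber and T. E. Panov. *Toric topology*. Amer. Math. Soc., 2015.

[Dav98] M. W. Davis. The cohomology of a Coxeter group with group ring coefficients. *Duke Math. J.* 91 (1998), 297–314.

[Dav08] M. W. Davis. *The geometry and topology of Coxeter groups*. Princeton Univ. Press, 2008.

[Dra99] A. N. Dranishnikov. On large scale properties of manifolds. arXiv:math/9912062.

[Dra00] A. N. Dranishnikov. Asymptotic topology. *Russian Math. Surveys* 55 (2000), 1085–1129.

[Dra01] A. N. Dranishnikov. HyperEuclidean manifolds and the Novikov conjecture. arXiv:math/0102153.

[Dra03] A. N. Dranishnikov. On hypersphericity of manifolds with finite asymptotic dimension. *Trans. Amer. Math. Soc.* 355 (2003), 155–167.

[Dra06] A. N. Dranishnikov. On hypereuclidean manifolds. *Geom. Dedicata* 117 (2006), 215–231.

[DFW03] A. N. Dranishnikov, S. C. Ferry and S. Weinberger. Large Riemannian manifolds which are flexible. *Ann. of Math.* 157 (2003), 919–938.

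[FO95] S. C. Ferry and B. L. Okun. Approximating topological metrics by Riemannian metrics. *Proc. Amer. Math. Soc.* 123 (1995), 1865–1872.

[GL83] M. Gromov and H. B. Lawson. Positive scalar curvature and the Dirac operator on complete Riemannian manifolds. *Publ. Math. IHÉS* 58 (1983), 83–196.

[Gro86] M. Gromov. Large Riemannian manifolds. In *Curvature and topology of Riemannian manifolds*, Lecture Notes in Math. 1201, 108–121. Springer, 1986.

[Gro03] M. Gromov. Random walk in random groups. *Geom. Funct. Anal.* 13 (2003), 73–146.

[Gut05] L. Guth. Lipshitz maps from surfaces. *Geom. Funct. Anal.* 15 (2005), 1052–1099.

[NR89] J. Nešetřil and V. Rödl. Chromatically optimal rigid graphs. *J. Combin. Theory Ser. B* 46 (1989), 133–141.

[OAI26] OpenAI. A counterexample to the coarse Novikov conjecture. Preprint, github.com/openai/math, September 2026.

[Roe93] J. Roe. Coarse cohomology and index theory on complete Riemannian manifolds. *Mem. Amer. Math. Soc.* 104 (1993), no. 497.

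[Wal75] J. J. Walsh. Monotone and open mappings on manifolds. I. *Trans. Amer. Math. Soc.* 209 (1975), 419–432.

[Wul20] C. Wulff. Secondary cup and cap products in coarse geometry. arXiv preprint, December 2020.
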